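# The degree threshold for detecting correlation between Erdős–Rényi graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the polynomial degree needed to detect correlation between two unlabeled Erdős–Rényi graphs below Otter's threshold. We define an explicit quantity $D=D(n,q,\rho)$ from the generating function of rooted trees. At every edge density, degree $D/(\log D)^{16}$ is insufficient. Degree $D^{1+\varepsilon}$ suffices whenever it is at most $n$ and the average degree exceeds a constant.

## 1. Introduction

Let $0<q\le 1/2$ and $0<\rho<1$. Under $\mathbb Q$, the graphs $A,B$ are independent copies of $G(n,q)$. Under $\mathbb P$, a uniform permutation $\pi$ of $[n]$ is drawn. Given $\pi$, the pairs $(A_e,B_{\pi e})$ are independent, with Bernoulli$(q)$ marginals and correlation $\rho$.

Following [8], a polynomial $f(A,B)$ *strongly separates* $\mathbb P$ and $\mathbb Q$ if
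$$\operatorname{Var}_{\mathbb P}f+\operatorname{Var}_{\mathbb Q}f=o\big((\mathbb E_{\mathbb P}f-\mathbb E_{\mathbb Q}f)^2\big).$$
It *weakly separates* them if this holds with $O$ in place of $o$. For a law $\mathbb P'$, put
$$\operatorname{Adv}_d(\mathbb P')=\sup_{\deg f\le d}\frac{\mathbb E_{\mathbb P'}f}{\sqrt{\mathbb E_{\mathbb Q}f^2}}.$$

Let $R(x)=x+x^2+2x^3+4x^4+\cdots$ count unlabeled rooted trees by vertices. Otter [9] showed that its radius of convergence is $\alpha\approx0.338$ and that $R(\alpha)=1$.

### Previous results

Mao, Wu, Xu and Yu [3] showed that counting trees succeeds for fixed $\rho^2>\alpha$ and $nq\ge n^{-o(1)}$. Below this threshold, the best lower bounds I know are the following.

* Ding, Du and Li [1] rule out degree $O(1/\rho)$ at all densities. For $1\le nq\le n^{o(1)}$ and $\rho^2<\alpha-\varepsilon$, they rule out degree $d$ when
$$\log d=o\Big(\frac{\log n}{\log nq}\wedge\sqrt{\log n}\Big).$$
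* For constant $nq$, Chen, Ding, Gong and Li [2] reach degree $n^{o(1)}$, for a conditioned planted law.

Related lower bounds for recovery appear in [6] and, for Gaussian weights, in [7].

On the positive side, Barak, Chou, Lei, Schramm and Sheng [4] succeed with polylogarithmic degree when $n^{\Omega(1/\log\log n)}\le nq\le n^{o(1)}$ and $\rho\ge(\log n)^{-o(1)}$. Ding and Li [5] give a polynomial-time algorithm when $nq=n^{\Omega(1)}$ and $\rho=\Omega(1)$.

### New results

Define
$$R=R(\rho^2),\qquad t=\frac{\rho q}{1-q},\qquad \mu=\max\{1,nt\},$$
$$\gamma=\frac{\log(1/R)}{\log(\mu/R)},\qquad D=\max\{1/R,\ n^{\gamma}\}.$$

Throughout, $\varepsilon>0$ is fixed, $q$ and $\rho$ may depend on $n$, and we assume
$$\rho^2\le\alpha-\varepsilon,\qquad D\to\infty .$$
The second assumption excludes only the easy regime of [5]. Constants $c,C>0$, including those implicit in $O(\cdot)$ and $\asymp$, depend only on $\varepsilon$.

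**Theorem 1.** Let $d\le D/(\log D)^{16}$. There is a law $\mathbb P'$, obtained from $\mathbb P$ by conditioning on a latent event of probability $1-o(1)$, such that
$$\operatorname{Adv}_d(\mathbb P')^2\le 1+C\rho^2+o(1).$$
Consequently, no polynomial of degree at most $d$ strongly separates $\mathbb P$ and $\mathbb Q$. If $\rho\to0$, none weakly separates them.

**Theorem 2.** There is $\lambda_0=\lambda_0(\varepsilon)$ with the following property. If $nq\ge\lambda_0$ and $D^{1+\varepsilon}\le n$, then some polynomial of degree at most $D^{1+\varepsilon}$ strongly separates $\mathbb P$ and $\mathbb Q$.

Thus **the threshold degree is $D^{1+o(1)}$ whenever $nq\to\infty$ and $D\le n^{1-\Omega(1)}$.** The main cases are as follows.

| Regime | Previously ruled out | Value of $D$ |
|---|---|---|
| $\rho$ fixed, $\omega(1)\le nq\le n^{o(1)}$ | $\exp o\big(\frac{\log n}{\log nq}\wedge\sqrt{\log n}\big)$ | $\exp\big((1+o(1))\log\frac1R\cdot\frac{\log n}{\log nq}\big)$ |
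| $nq=n^{x+o(1)}$, $x>0$, $n^{-o(1)}\le\rho=o(1)$ | $O(1/\rho)$ | $\rho^{-2/x+o(1)}$ |
| $nq=n^{x+o(1)}$, $\rho=n^{-y}$, $0<y<\min(x,\frac12)$ | $O(n^y)$ | $n^{2y/\min(1,x+y)+o(1)}$ |
| $\rho$ and $nq$ fixed | $n^{o(1)}$ | $n^{\gamma}$, with $\gamma=\Omega(1)$ |

The first three rows are sharp. In the last row, the upper and lower exponents are shown to match only as the constant $nq$ tends to infinity. When $nt\le1$ we have $\gamma=1$, which is consistent with the information-theoretic threshold in [11]. As in [1], the lower bound concerns polynomials, not arbitrary algorithms.

### Methods

From [1] I take two ideas: conditioning on the absence of dense subgraphs, and rewriting a monomial by expanding its densest part. Path decompositions of subgraphs also appear in [2]. The new step in Theorem 1 is to condition on a common subgraph of $A$ and $B$. The conditional Fourier coefficients then form a Gram matrix, and positivity removes the conditioning.

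Theorem 2 uses signed subgraph counts, as in [3], of balanced graphs, as in [4]. Spreading edges evenly is a classical way to obtain balanced graphs; see [12]. The new ingredients are tree-decorated expanders and a Möbius weighting that cancels all small overlaps exactly.

## 2. Notation

We always take $n$ large. Put $\delta=\min\{1,\log(\mu/R)/\log n\}$. Since $R(x)/x$ increases from $1$ to $1/\alpha$ on $[0,\alpha]$,
$$D^\delta=1/R\ge1+c,\qquad \alpha R\le\rho^2\le R,\qquad 1/\delta\le C\log D.\tag{1}$$
Also $\mu\ge(n/D)^\delta$, with equality if $\delta<1$. If $D<n$, this forces $\mu=nt$, and so
$$1/t\le n^{1-\delta}D^\delta.\tag{2}$$

Unless a vertex set is specified, a graph $S$ is a set of edges. It has $|S|$ edges and covers a set $V(S)$ of $v(S)$ vertices. Write $\operatorname{Aut}(S)$ for its number of automorphisms, and $(n)_k=n(n-1)\cdots(n-k+1)$.

Let $a_e=(A_e-q)/\sqrt{q(1-q)}$ and $a_S=\prod_{e\in S}a_e$. For an unlabeled graph $H$, let
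$$A_H=\big((n)_{v(H)}\operatorname{Aut}(H)\big)^{-1/2}\sum_{\sigma:V(H)\hookrightarrow[n]}a_{\sigma H}.$$
Define $b_S$ and $B_H$ likewise. The $A_H$ form an orthonormal basis of the relabeling-invariant functions of $A$. Direct calculation gives
$$\mathbb E_{\mathbb P}[A_HB_{H'}]=\rho^{|H|}\mathbf 1_{H=H'},\qquad a_e^2=1+\kappa a_e,\qquad \frac{\kappa^2}{\rho}\le\frac1t,\tag{3}$$
where $\kappa=(1-2q)/\sqrt{q(1-q)}$.

## 3. Proof of Theorem 1

Put $\eta=1/\log D$. Then $d\le D\eta^{16}$ and $\eta\le C\delta$.

### 3.1 A common subgraph

Let $G\sim G(n,p_0)$, where $p_0=t/(1+t)\le q$. Given $G$, form two independent supergraphs by adding each missing edge with probability $(q-p_0)/(1-p_0)$. Call the first $A$, and relabel the second uniformly to obtain $B$.

Let $z_e=(G_e-p_0)/\sqrt{p_0(1-p_0)}$, and define $z_S$ and $Z_H$ as above. One computes $\mathbb E[a_e\mid G]=\sqrt\rho\,z_e$. Hence $(A,B)\sim\mathbb P$, and
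$$\mathbb E[A_HB_{H'}\mid G]=\rho^{(|H|+|H'|)/2}Z_HZ_{H'}.\tag{4}$$

### 3.2 Sparse graphs and their extensions

Put $\operatorname{ex}(S)=|S|-v(S)$ and $\psi(S)=\operatorname{ex}(S)-\delta|S|$. Call $S$ *sparse* if $\psi(K)\le0$ for all $K\subseteq S$. The function $\psi$ is supermodular:
$$\psi(X\cup Y)+\psi(X\cap Y)\ge\psi(X)+\psi(Y).$$
It therefore has a unique minimal maximizer $F(S)$ among the subsets of $S$. This maximizer is empty exactly when $S$ is sparse. Deleting a pendant edge or a cycle component increases $\psi$, so $F(S)$ has neither.

For $S'\subsetneq S\subseteq K_n$, call the vertices of $V(S)\setminus V(S')$ *new*. Write $S'\prec_rS$ if:

* $|S|\le d$ and $r=\operatorname{ex}(S)-\operatorname{ex}(S')>\delta|S\setminus S'|$;
* every new vertex has degree at least 2 in $S$;
* no component of $S$ is a cycle of new vertices.

In this case $S\setminus S'$ splits into *threads*. These are paths, possibly closed, whose interior vertices are new vertices of degree 2 and whose ends are not. Suppose there are $p$ threads and $h$ new vertices of degree at least 3. Then $r=p-h$ and $3h\le2p$, so
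$$h\le2r,\qquad p\le3r.\tag{5}$$

**Lemma 3.** Let $r\ge1$.

(a) For each $S$, $\ \#\{S':S'\prec_rS\}\le\eta^{-6r}\mathrm e^{2\eta|S|}$.

(b) For each $S'$, $\ \sum_{S:\,S'\prec_rS}t^{|S\setminus S'|}\mathrm e^{2\eta|S|}\le(C\eta^7)^r\mathrm e^{7\eta|S'|}$.

*Proof.* The relation is empty if $\delta=1$, so assume $\delta<1$.

(a) Given $S$, the threads are determined by their at most $6r$ terminal half-edges. The number of choices is at most
$$\sum_{i\le6r}\binom{2|S|}{i}\le\eta^{-6r}(1+\eta)^{2|S|}.$$

(b) Fix $k=|S\setminus S'|$ and $h$. Put $s=|S'|+k$ and $p=r+h$. Choose the $h$ branch vertices, and then the ends, lengths and interior vertices of an ordered list of $p$ threads. Each $S$ is obtained at least $p!$ times. So the number of graphs $S$ is at most
$$\frac{n^h}{h!}\frac{(2s)^{2p}}{p!}\binom kp n^{k-p}
\le n^{k-r}(2s)^r\,\frac{(2s)^h}{h!}\frac{(2s)^p}{p!}\frac{s^p}{p!}
\le n^{k-r}(2d\eta^{-8})^r\mathrm e^{5\eta s}.$$
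The last step uses (5) and $x^i/i!\le\eta^{-i}\mathrm e^{\eta x}$.

Since $k<r/\delta$, we have $t^kn^{k-r}\le(\mu^{1/\delta}/n)^r=D^{-r}$ and $\mathrm e^{7\eta k}\le C^r$. There are at most $(C/\eta)^r$ pairs $(k,h)$. Summing, and using $d\le D\eta^{16}$, proves (b). ∎

Let $\mathcal G$ be the event that every subgraph of $G$ with at most $d$ edges is sparse. If $\mathcal G$ fails, then $G$ contains some $F$ with $\emptyset\prec_rF$. By Lemma 3(b) and $p_0\le t$,
$$\Pr(\mathcal G^c)\le\sum_{r\ge1}(C\eta^7)^r=o(1).$$
Let $\mathbb P'$ be the law of $(A,B)$ given $\mathcal G$.

**Lemma 4.** For each non-sparse $S$ with $|S|\le d$, on $\mathcal G$ we have
$$z_S=\sum_{r\ge1}\ \sum_{\substack{S'\prec_rS\\ S'\text{ sparse}}}\lambda(S',S)\,t^{|S\setminus S'|/2}z_{S'}.$$
The coefficients are deterministic, are invariant under relabeling, and satisfy $|\lambda(S',S)|\le8^r$.

*Proof.* Let $F=F(S)$, and expand
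$$z_F=\sum_{J\subseteq F}(-\sqrt t)^{|F\setminus J|}\prod_{e\in J}(z_e+\sqrt t).$$
Since $z_e+\sqrt t$ is a multiple of $G_e$, the terms with non-sparse $J$ vanish on $\mathcal G$. Expand the remaining products and multiply by $z_{S\setminus F}$. This gives a sum over $S'=(S\setminus F)\cup K$, with $K\subsetneq F$ sparse, and coefficients
$$\lambda(S',S)=\sum_{K\subseteq J\subseteq F,\ J\text{ sparse}}(-1)^{|F\setminus J|}.$$

Each such $S'$ is sparse, because for $X\subseteq S'$,
$$\psi(X)\le\psi(X\cup F)-\psi(F)+\psi(X\cap F)\le0.$$
Also $\psi(S)-\psi(S')\ge\psi(F)-\psi(K)>0$, and every edge at a new vertex lies in $F$. Hence $S'\prec_rS$ for some $r\ge1$.

A graph is non-sparse exactly when it has a subgraph of minimum degree at least 2 with $\psi>0$. Such a subgraph of $F$ contains all or none of each thread. So whether $J$ is sparse depends only on which threads it contains entirely. For a thread $P$, we have $\sum_{P'\subsetneq P}(-1)^{|P\setminus P'|}=-1$. The sum defining $\lambda$ therefore collapses to at most $2^p\le8^r$ signs. ∎

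**Lemma 5.** Let $x=\rho^2\mathrm e^{14\eta}$. Summing over unlabeled graphs,
$$\sum_{H\text{ sparse},\ |H|\le d}x^{|H|}\le1+C\rho^2+o(1).$$

*Proof.* The sum is at most $\exp(\Sigma/(1-x))$, where $\Sigma$ is the same sum over nonempty connected graphs. We have $x\le\alpha-\varepsilon/2$. Also $R(x)\le R\,\mathrm e^{C\eta}$, because $yR'(y)/R(y)$ is bounded on $(0,\alpha-\varepsilon/2]$.

Trees contribute at most $R(x)/x-1$ to $\Sigma$. Unicyclic graphs contribute at most $\sum_{k\ge3}R(x)^k$. Both are $O(\rho^2)$.

Any other connected graph is a 2-core with a rooted tree attached at each vertex. Suppose the core has $k$ edges and excess $r\ge1$. Sparsity gives $k\ge r/\delta$. All graphs with this core together contribute at most $x^rR(x)^{k-r}\le R(x)^k$.

The core is a subdivision of a connected multigraph with $h\le2r$ vertices and $h+r\le3r$ edges. Choosing a spanning tree and $r+1$ further edges shows that there are at most
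$$\sum_{h\le2r}4^h\binom{h^2+r}{r+1}\le(Cr)^r\le(Cd)^r$$
such multigraphs. Each has at most $\eta^{-3r}\mathrm e^{\eta k}$ subdivisions with $k$ edges. By (1), the total contribution is at most
$$\sum_{r\ge1}(Cd\eta^{-3})^r\sum_{k\ge r/\delta}(R\,\mathrm e^{C\eta})^k\le\sum_{r\ge1}(Cd\eta^{-3}/D)^r=o(1).\qquad∎$$

### 3.3 Removing the conditioning

On the Hilbert space with orthonormal basis $\{z_S:|S|\le d\}$, define two operators. The first is diagonal:
$$Wz_S=\mathbf 1_{S\text{ sparse}}\,(\rho\,\mathrm e^{7\eta})^{|S|/2}z_S.$$
The second is $\Lambda=\sum_{r\ge0}\Lambda_r$. Here $\Lambda_0z_S=\mathbf 1_{S\text{ sparse}}\,\mathrm e^{-7\eta|S|/2}z_S$. For $r\ge1$, the operator $\Lambda_r$ has entries
$$\Lambda_r(S',S)=\lambda(S',S)(\rho t)^{|S\setminus S'|/2}\mathrm e^{-7\eta|S'|/2}$$
on the pairs $S'\prec_rS$ occurring in Lemma 4, and is zero elsewhere.

By Cauchy–Schwarz and Lemma 3,
$$\|\Lambda_ru\|^2\le\sum_{S'}\Big(\sum_S\Lambda_r(S',S)^2\mathrm e^{2\eta|S|}\Big)\Big(\sum_{S:\,S'\prec_rS}\mathrm e^{-2\eta|S|}u_S^2\Big)\le(C\eta)^r\|u\|^2.$$
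Hence $\|\Lambda\|\le1+o(1)$.

Both operators commute with relabeling. From now on, restrict them to the span of the $Z_H$ with $|H|\le d$. Put $Y_H=W\Lambda Z_H$. By Lemma 4, $Y_H=\rho^{|H|/2}Z_H$ on $\mathcal G$. Consider the Gram matrices
$$\Gamma'=\big(\mathbb E[\mathbf 1_{\mathcal G}Y_HY_{H'}]\big)_{H,H'},\qquad \Gamma=\big(\mathbb E[Y_HY_{H'}]\big)_{H,H'}=\Lambda^*W^2\Lambda.$$
We have $0\preceq\Gamma'\preceq\Gamma$, so the Frobenius norms satisfy $\|\Gamma'\|_F\le\|\Gamma\|_F$.

The law $\mathbb P'$ is invariant under separate relabelings of $A$ and $B$. By (4) and Lemma 5,
$$\begin{aligned}
\operatorname{Adv}_d(\mathbb P')^2&=\sum_{|H|+|H'|\le d}\big(\mathbb E_{\mathbb P'}[A_HB_{H'}]\big)^2
\le\frac{\|\Gamma'\|_F^2}{\Pr(\mathcal G)^2}\\
&\le\frac{\|\Lambda\|^4\|W^2\|_F^2}{\Pr(\mathcal G)^2}\le1+C\rho^2+o(1).
\end{aligned}$$

Finally, let $f$ have degree at most $d$, normalized so that $\mathbb E_{\mathbb Q}f=0$ and $\mathbb E_{\mathbb P}f=1$. Cauchy–Schwarz gives
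$$|\mathbb E_{\mathbb P'}f-1|\le\frac{\sqrt{\Pr(\mathcal G^c)\operatorname{Var}_{\mathbb P}f}}{\Pr(\mathcal G)},\qquad
(\mathbb E_{\mathbb P'}f)^2\le\big(\operatorname{Adv}_d(\mathbb P')^2-1\big)\operatorname{Var}_{\mathbb Q}f.$$
These inequalities imply both statements about separation. ∎

## 4. Templates for the upper bound

Theorem 2 follows from two propositions.

**Proposition 6.** There is $\gamma_0(\varepsilon)>0$ such that degree $D^{1+\varepsilon}$ suffices for strong separation if $D\le n^{\gamma_0}$.

**Proposition 7.** There is $\rho_0(\varepsilon)>0$ such that degree $D^{1+\varepsilon}$ suffices for strong separation if $\rho\le\rho_0$ and $D^{1+\varepsilon}\le n$.

Indeed, if $\rho>\rho_0$ and $nq\ge\lambda_0$, then $1/R\le\rho_0^{-2}$ and $\mu\ge\lambda_0\rho_0$. So $D\le n^{\gamma_0}$ once $\lambda_0$ is large enough.

Both proofs use the following construction. Set
$$\beta=\frac\varepsilon{20},\quad \delta_i=(1-i\beta)\delta\ \ (1\le i\le4),\quad \tau=\frac1{1-\delta_2},\quad\theta=2(\tau-1),\quad m=2+\lceil4/\theta\rceil.$$
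Then $\theta\asymp\delta$ and $m\asymp1/\delta$. Choose an even $N$ such that
$$M:=Nm\in[D^{1+\varepsilon/2},2D^{1+\varepsilon/2}].$$
Put $\ell=\lfloor\theta M/2\rfloor-C_0$, where $C_0$ is a large integer constant. Then $\ell\ge3N/2$ and $\ell\asymp N\asymp\delta M$.

The *spine* is the path $1,\dots,M$. It is divided into $N$ *blocks* of $m$ consecutive vertices. Give vertex $i$ exactly $\lfloor i\theta\rfloor-\lfloor(i-1)\theta\rfloor$ *ports*. An interval of $j$ vertices then has between $\theta j-1$ and $\theta j+1$ ports. In particular, each block has $O(1)$ ports.

Call a cubic graph on $[N]$ an *expander* if every set of $j\le N/2$ vertices has at least $j/10$ outgoing edges. Almost every labeled cubic graph is an expander [10]. The number of labeled cubic graphs is asymptotic to $\mathrm e^{-2}(3N-1)!!/6^N$ [13]. So there are at least $(cN)^{3N/2}$ expanders.

A *skeleton* is a simple graph consisting of the spine and $\ell$ *chords*, subject to two conditions:

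* each chord uses one port at each end, and no port is used twice;
* contracting the blocks gives a graph containing a spanning expander.

A *template* is a skeleton with a rooted tree of at most $L$ vertices attached by its root at each spine vertex. The constant $L=L(\varepsilon)$ is chosen in Section 5. Each tree belongs to the block of its root. Templates are connected, have maximum degree at most some $\Delta=O(1)$, and have $O(M)\le D^{1+\varepsilon}/2$ edges.

Write $|U|_*$ for the number of blocks met by a vertex set $U$.

**Lemma 8.**

(a) There are at least $(c\ell)^\ell$ skeletons.

(b) Let $(U,K)$ be a subgraph of a template, with isolated vertices allowed. Let $\nu$ be its number of components after all chords are deleted, and put $s(U,K)=|U|-(1-\delta_1)|K|$. Then
$$|K|\le\tau|U|-\nu/2,\qquad \delta|U|+\nu+|U|_*\le C\,s(U,K).$$

(c) For any vertex set $U$ of a template $H$, all but at most $C|U|_*$ blocks lie in a single component of $H-U$.

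*Proof.* (a) The interior vertices of each block have at least three ports. So any expander can be realized by $3N/2$ chords between interior vertices.

Add the remaining $\ell'=\ell-3N/2$ chords one at a time. When $i$ chords remain, at least $2i+2C_0$ ports are free. Each vertex has bounded degree and boundedly many ports. So for $C_0$ large, at least $ci^2$ nonadjacent pairs of vertices are available.

Each skeleton is produced at most $2^\ell\ell'!$ times. Hence there are at least $(cN)^{3N/2}c^{\ell'}\ell'!\,2^{-\ell}\ge(c\ell)^\ell$ skeletons.

(b) There are $|U|-\nu$ edges of $K$ that are not chords. Each of the $\nu$ components meets the spine in an interval, possibly empty. So $U$ has at most $\theta|U|+\nu$ ports, which gives the first inequality. It implies $s(U,K)\ge\beta(\delta|U|+\nu/2)$. Finally, $|U|_*\le2\nu+|U|/m$.

(c) Delete from the expander the $r=|U|_*$ blocks meeting $U$. By expansion, any union of remaining components of size at most $N/2$ has size at most $30r$. If some component has size greater than $N/2$, the claim follows, since blocks are connected. Otherwise the components can be merged into at most three groups of size at most $N/2$. Then $N\le91r$, and the claim is trivial. ∎

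## 5. Proof of Proposition 6

We take $\gamma_0\le\beta$. Then $M^2=o(n)$, and (2) and (3) give
$$\kappa^2/\rho\le n^{1-\delta_1}.\tag{6}$$

### 5.1 The statistic

Let $R_L(x)$ be the truncation of $R(x)$ at degree $L$. For $x\le\alpha$, we have $1-R_L(x)/R(x)\le(1-R_L(\alpha))/\alpha$. By (1), we can therefore fix $L$ with $R_L(\rho^2)\ge R^{1+\beta}$.

A template is determined by its underlying unlabeled graph and a directed path chosen as the spine. A path is determined by its ends and by its edges outside a fixed spanning tree. So each unlabeled graph comes from at most $(LM)^22^\ell$ templates. Summing over these unlabeled graphs,
$$\sum_H\rho^{2|H|}\ge\frac{(c\ell)^\ell\rho^{2\ell}R_L(\rho^2)^M}{(LM)^22^\ell}\ge(c\ell)^\ell D^{-(1+\beta)\delta(M+\ell)}\ge D^{(\varepsilon/3-o(1))\ell}.$$
The last step uses
$$\delta(M+\ell)\le\frac{\ell+O(1)}{1-2\beta},\qquad \frac{1+\beta}{1-2\beta}\le1+\frac\varepsilon6,\qquad \ell=D^{1+\varepsilon/2+o(1)}.$$

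There are at most $LM$ possible vertex counts. So there is a family $\mathcal F$ of pairwise non-isomorphic templates, all with $v$ vertices and $\bar e=v-1+\ell$ edges, such that $|\mathcal F|\rho^{2\bar e}\to\infty$. Put
$$f=\frac1{|\mathcal F|\rho^{\bar e}}\sum_{H\in\mathcal F}A_HB_H.$$
Then $\mathbb E_{\mathbb P}f=1$ and $\mathbb E_{\mathbb Q}f^2=o(1)$.

For an invariant function $g$, define $\|g\|_\rho^2=\mathbb E_{\mathbb P}[g(A)g(B)]$. By (3), this is a Hilbert norm with $\|A_J\|_\rho=\rho^{|J|/2}$. We will prove that, uniformly over $H,H'\in\mathcal F$,
$$\|A_HA_{H'}\|_\rho\le(1+o(1))\rho^{\bar e}+\mathcal E(H,H'),\qquad \mathcal E\ge0,\qquad \sum_{H'}\mathcal E(H,H')\le C.\tag{7}$$
Given (7), Minkowski's inequality yields
$$\sqrt{\mathbb E_{\mathbb P}f^2}=\frac{\big(\sum_{H,H'}\|A_HA_{H'}\|_\rho^2\big)^{1/2}}{|\mathcal F|\rho^{\bar e}}\le1+o(1)+\frac{C}{\sqrt{|\mathcal F|\rho^{2\bar e}}}=1+o(1),$$
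which proves the proposition.

### 5.2 Proof of (7)

Expand $A_HA_{H'}$ using $a_e^2=1+\kappa a_e$. A *pattern* consists of:

* a bijection $\phi:U\to U'$ along which vertex subsets of $H$ and $H'$ are glued;
* a subset $K$ of the shared edges, which is retained.

The other shared edges, $k_0$ in number, are deleted. Let $U_0\subseteq U$ be the set of vertices that become isolated. Put $U_1=U\setminus U_0$ and $U_0'=\phi(U_0)$. Let $J$ be the resulting graph with $U_0$ removed, so that
$$v(J)=2v-2|U_0|-|U_1|,\qquad |J|=2\bar e-2k_0-|K|.$$
The pattern contributes a multiple of $A_J$. Since $(n)_v=(1+o(1))n^v$, its $\|\cdot\|_\rho$-norm is at most
$$(1+o(1))\,\rho^{\bar e-k_0}\Big(\frac{\kappa^2}{\rho}\Big)^{|K|/2}n^{-|U_1|/2}\sqrt{\frac{\operatorname{Aut}(J)}{\operatorname{Aut}(H)\operatorname{Aut}(H')}}.\tag{8}$$

Every edge at a vertex of $U_0$ is shared. So $U_0$ is a union of components of $H-U_1$, and the same holds in $H'$.

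**Patterns with $U_1=\emptyset$.** Either $U=\emptyset$, or $H=H'$ and everything cancels. The empty pattern contributes at most $(1+o(1))\rho^{\bar e}$, with an extra factor $\sqrt2$ if $H=H'$. The complete cancellations contribute $1$ in total. The extra terms for $H=H'$ are absorbed in $\mathcal E(H,H)$.

From now on, assume $U_1\ne\emptyset$. Call $s=s(U_1,K)$ the *cost* of the pattern. By Lemma 8(b), $s\ge c$, the graph $(U_1,K)$ has $O(s)$ components, and $|U_1|=O(s/\delta)$. By (1), each of
$$v^{O(s)},\qquad C^{O(s/\delta)},\qquad \rho^{-O(s/\delta)}$$
is $D^{O(s)}$. Group the patterns into *classes* according to $(U_1,K,\phi|_{U_1},U_0,U_0')$.

**Number of classes.** For fixed $H,H'$, there are $D^{O(s)}$ classes of cost at most $s$. Indeed, choose a root and its image for each component of $(U_1,K)$, in $v^{O(s)}$ ways. Explore these components and their images, with $O(1)$ choices per vertex. Then choose $U_0$ and $U_0'$, in at most $2^{\Delta|U_1|}$ ways each.

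**Contribution of a class.** Let $g_0$ and $g_2$ count the automorphisms of $H$ supported on $U_0$ and on $V(H)\setminus U$, respectively. Define $g_0',g_2'$ likewise for $H'$. The supports are disjoint, so $g_0g_2\le\operatorname{Aut}(H)$ and $g_0'g_2'\le\operatorname{Aut}(H')$.

Two maps $\phi$ in one class differ by an automorphism of $H$ supported on $U_0$. By symmetry, the class has at most $\sqrt{g_0g_0'}$ members.

By the same exploration as above, automorphisms of $J$ have $D^{O(s)}$ possible restrictions to the closed neighborhood of $U_1$. Every component of $H-U$ or $H'-U'$ meets this neighborhood. So an automorphism fixing the neighborhood pointwise preserves each of these components. Hence $\operatorname{Aut}(J)\le D^{O(s)}g_2g_2'$.

By (6) and (8), the class contributes at most
$$D^{O(s)}n^{-s/2}\rho^{\bar e-k_0}.\tag{9}$$

**Summation.** By Lemma 8(b,c), all but $O(s/\delta)$ vertices of $H$ lie in one component of $H-U_1$. So one of the following cases holds.

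*Case 1: $|U_0|=O(s/\delta)$.* Then $k_0\le\Delta|U|=O(s/\delta)$, and (9) is at most $\rho^{\bar e}D^{O(s)}n^{-s/2}$. Group the costs into intervals $[jc,(j+1)c)$. These classes contribute at most
$$\rho^{\bar e}\sum_{j\ge1}(D^Cn^{-c/2})^j=o(\rho^{\bar e}),$$
provided $\gamma_0$ is small enough.

*Case 2: $u:=v-|U_0|=O(s/\delta)$.* Every component of $H'-U_0'$ meets $\phi(U_1)$, so this graph has $O(s)$ components. It has $u$ vertices and at most $\tau u$ edges. It is therefore a forest together with $O(s)$ further edges. This leaves $4^{O(s/\delta)}v^{O(s)}=D^{O(s)}$ isomorphism types.

Given $H$ and this type, the graph $H'$ is determined by $U_0$ and the embedding of $(U_1,K)$. These have $D^{O(s)}$ choices. So for fixed $H$, only $D^{O(s)}$ graphs $H'$ admit such a class of cost at most $s$. Using $\rho^{\bar e-k_0}\le1$ in (9), these classes contribute $o(1)$ even after summation over $H'$. We include them in $\mathcal E$.

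This proves (7), and hence Proposition 6. ∎

## 6. Proof of Proposition 7

Now $D$ may be close to $n$, so small overlaps are no longer negligible. We will cancel them exactly.

We use skeletons without attached trees. Thus $v=M$, and the number of edges is $\bar e=\tau v-O(1)$. We have
$$D^\delta\le v^{\delta_4},\qquad v/n\le2D^{-\varepsilon/2}.\tag{10}$$
Since $N\asymp\delta v$, we also have $D^{-N}\le R^{cv}$. So it suffices to bound all errors by $C^vD^{-cN}$, which tends to zero once $\rho_0$ is small enough.

### 6.1 Robust subsets and Möbius weights

Let $H$ be a skeleton with vertex set $V$. For $Y\subseteq Z\subseteq V$, let $\partial_ZY$ be the number of edges of $H[Z]$ meeting $Y$. Call $Z$ *robust* if $|Z|>v/2$, the graph $H[Z]$ is connected, and
$$(1-\delta_3)\,\partial_ZY\ge|Y|\quad\text{for all }Y\subseteq Z.$$

**Lemma 9.**

(a) If $Z$ is robust and $Y\subseteq Z$, then $(1-\delta_4)\partial_ZY-|Y|\ge c|Y|_*$.

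(b) There are a constant $c_0>0$ and weights $w_H(Z)$, supported on robust sets and bounded by $2^v$ in absolute value, with the following property. For every $\Omega\subseteq V$ with $|\Omega|_*\le c_0N$, and every function $\chi$ on subsets of $\Omega$,
$$\sum_Zw_H(Z)\,\chi(Z\cap\Omega)=\chi(\emptyset).$$

*Proof.* (a) Put $x=\partial_ZY-|Y|\ge\delta_3\partial_ZY$. The left side equals $x-\delta_4\partial_ZY$, which is at least $\beta x$.

Each component $Y'$ of the graph induced on $Y$ satisfies $\partial_ZY'\ge|Y'|+1$, and $\partial_Z$ is additive over these components. So there are at most $x$ components, and $|H[Y]|\ge|Y|-x$. Hence $s(Y,H[Y])\le\delta_1|Y|+x\le Cx$. Now apply Lemma 8(b).

(b) First, the union of two robust sets $Z_1,Z_2$ is robust. The sets intersect, so their union is connected. For $Y\subseteq Z_1\cup Z_2$, the edges counted by $\partial_{Z_1}(Y\cap Z_1)$ and by $\partial_{Z_2}(Y\setminus Z_1)$ are distinct, which gives the required inequality.

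Next we show that $V\setminus X$ contains a robust set whenever $r=|X|_*\le c_0N$. We may assume that $X$ is a union of blocks. Let $Z_0\subseteq V\setminus X$ maximize
$$\Psi(Z)=(1-\delta_3)|H[Z]|-|Z|.$$
Deleting a block removes $m$ vertices and at most $m+C$ edges, so it lowers $\Psi$ by at most $C$. Let $\nu$ be the number of maximal intervals of $Z_0$. Lemma 8(b) gives
$$\beta\delta\tau v-C(r+1)\le\Psi(V\setminus X)\le\Psi(Z_0)\le\beta\delta\tau|Z_0|-\beta\nu.$$
Thus $\delta|V\setminus Z_0|+\nu\le C(r+1)$, and so $|V\setminus Z_0|_*\le C(r+1)$. For $c_0$ small, Lemma 8(c) gives a component of $H[Z_0]$ with more than $v/2$ vertices. This component is robust, because $\Psi(Z_0)\ge\Psi(Z_0\setminus Y)$ for every subset $Y$ of it.

Finally, define $w_H$ by
$$\mathbf 1\{Y\text{ contains a robust set}\}=\sum_{Z\subseteq Y}w_H(Z)\qquad(Y\subseteq V).$$
Möbius inversion gives $|w_H|\le2^v$. By inclusion–exclusion, $w_H$ is supported on nonempty unions of robust sets, which are robust. The claimed identity holds for $\chi(Y)=\mathbf 1\{Y\cap X=\emptyset\}$ with $X\subseteq\Omega$, since both sides equal $1$. These functions span all functions on subsets of $\Omega$. ∎

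### 6.2 A random skeleton

Let $H$ be a uniform skeleton, embedded in $[n]$ by a uniform injection, with vertex set $V$. Let $Z\subseteq V$, let $S=H[Z]$, and let $\phi:Z\to[n]$ be injective.

For $x\in Z$, put $\omega(x)=1-1/i$ if $x$ lies on a cycle of $\phi$ of length $i$, and $\omega(x)=1$ if it lies on no cycle. For an edge $xy$, put $\omega(xy)=\max\{\omega(x),\omega(y)\}$. Define
$$\xi=\sum_{x\in Z}\omega(x),\qquad \Xi=\sum_{e\in S:\ \phi e\in S}\omega(e),\qquad j=|\phi(Z)\setminus V|.$$

**Lemma 10.**

(a) For every graph $Y\subseteq K_n$, $\ \Pr(Y\subseteq H)\le C^v(v/n)^{v(Y)}v^{-|Y|}$.

(b) $\mathbb E\sum_{Z,\phi}v^{\Xi-\xi}(v/n)^j\le C^v$.

*Proof.* A skeleton contains at most $v^22^\ell$ directed paths. So, given $V$, any particular graph equals $H$ with probability at most
$$\frac{v^22^\ell}{v!\,(c\ell)^\ell}\le C^vv^{-\bar e}.\tag{11}$$
We will also use $\binom{v^2}{i}\le\mathrm e^vv^i$.

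(a) We have $\Pr(V(Y)\subseteq V)\le(v/n)^{v(Y)}$. Choose the remaining $\bar e-|Y|$ edges and apply (11).

(b) Fix $V$. The number of cycles of $\phi$ is $|Z|-\xi$. Specify $Z$, one representative of each cycle, and the $j$ vertices mapped outside $V$. Then specify $\phi$ on the $\xi$ non-representatives, which determines $\phi$. So at most $8^vv^{\xi-j}n^j$ pairs $(Z,\phi)$ have given $(\xi,j)$. Hence
$$\sum_{Z,\phi}v^{-\xi}(v/n)^j\le C^v.$$
Since $0\le\Xi\le\bar e$, it remains to show, for fixed $V,Z,\phi$, that $\Pr(\Xi\ge u\mid V)\le C^vv^{-u}$.

Let $S_\phi=\{e\in S:\phi e\in S\}$. The arrows $e\to\phi e$, for $e\in S_\phi$, divide the edges of $H$ into chains and cyclic orbits. There are $\bar e-|S_\phi|$ chains.

Call a cyclic orbit *antipodal* if its edges join opposite points of an even cycle of $\phi$. There are at most $v/2$ such pairs of points, so at most $2^v$ choices for the union of the antipodal orbits.

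In any other cyclic orbit, the length is a multiple of the periods of both endpoints. Such an orbit therefore contributes at least $1$ to $\sum_{e\in S_\phi}(1-\omega(e))=|S_\phi|-\Xi$. So the chains and non-antipodal orbits number at most $\bar e-\Xi$ in total.

They are determined by one initial edge each and by their lengths, and there are at most $2^{\bar e}$ choices of lengths. Thus at most $C^vv^{\bar e-u}$ graphs have $\Xi\ge u$. Apply (11). ∎

### 6.3 The statistic

Define the deterministic polynomial
$$f=\mathbb E_H\sum_Zw_H(Z)\,\rho^{-|S|}a_S\sum_{\phi:Z\hookrightarrow[n]}b_{\phi S},\qquad S=H[Z].$$
Its degree is at most $2\bar e\le D^{1+\varepsilon}$. Below, all sums are over robust $Z$. For these sets, $S$ is connected and has bounded degree, so $\operatorname{Aut}(S)\le C^v$. By (1) and (10),
$$(\rho^2v)^{-1}\le Cv^{-(1-\delta_4)}.\tag{12}$$

**Under $\mathbb Q$.** The coefficient of $a_Sb_{S'}$ in $f$ has absolute value at most $C^v\rho^{-|S|}\Pr(S\subseteq H)$. Apply this bound to one factor of each squared coefficient. By Lemma 10(a), (12), and Lemma 9(a) with $Y=Z$,
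$$\mathbb E_{\mathbb Q}f^2\le C^v\,\mathbb E_H\sum_Zn^{|Z|}(v/n)^{|Z|}(\rho^2v)^{-|S|}\le C^vD^{-cN}=o(1).$$

**Under $\mathbb P$: cancelling small overlaps.** Since $f$ is invariant under relabeling of $B$, we may assume $\pi=\mathrm{id}$. Put $\zeta_e=a_eb_e-\rho$ and $\sigma^2=\mathbb E\zeta_e^2\le1+\kappa^2\rho$. By (1), (2) and (3),
$$\frac{\sigma^2}{\rho^2v}\le\frac{Cn^{1-\delta}D^\delta}{v}\le C(n/v)^{1-\delta_1}.\tag{13}$$
With $I=S\setminus\phi S$ and $J=\phi S\setminus S$, we have
$$\rho^{-|S|}a_Sb_{\phi S}=\sum_{K\subseteq S\cap\phi S}\rho^{-|I|-|K|}a_Ib_J\zeta_K.\tag{14}$$

Let $X$ be the set of vertices moved by $\phi$, and let $K_1$ be the set of edges of $K$ that avoid $X$. Fix $H$ and the data $(X,\phi|_X,K_1)$. For each $Z$, the terms of (14) with these data sum to
$$\mathbf 1\{X\cup V(K_1)\subseteq Z,\ \phi(X)\cap Z\subseteq X\}\ \rho^{-|K_1|}\zeta_{K_1}\prod_{e\in H[Z]:\ e\cap X\ne\emptyset}\frac{a_eb_{\phi e}}\rho.$$
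This expression depends on $Z$ only through $Z\cap\Omega$, where
$$\Omega=N_H[X]\cup(\phi(X)\cap V)\cup V(K_1)$$
and $N_H[X]$ is the closed neighborhood of $X$. It equals $1$ when $X=K_1=\emptyset$. For all other data, it vanishes when $Z\cap\Omega=\emptyset$.

By Lemma 9(b), the terms with $|\Omega|_*\le c_0N$ therefore contribute exactly $1$ to $f$. Call the remaining triples $(Z,\phi,K)$ *surviving*. Put $y=|(\phi(Z)\cap V)\setminus Z|$. Each block is adjacent to $O(1)$ others, so every surviving triple satisfies
$$|X|_*+y+|V(K)|_*\ge cN.\tag{15}$$

**Under $\mathbb P$: bounding the surviving terms.** For disjoint $I,J,K$, let $\mathcal N(I,J,K)$ count the surviving triples that produce $a_Ib_J\zeta_K$. Its coefficient in the resulting expansion of $f-1$ has absolute value at most $2^v\rho^{-|I|-|K|}\mathbb E_H\mathcal N$. Given $Z$, the image $\phi S=(S\setminus I)\cup J$ is determined. Hence
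$$\mathcal N\le C^v\mathbf 1\{I\cup K\subseteq H\}.$$

Products $a_Ib_J\zeta_K$ with different unions $I\cup J\cup K$ are orthogonal, and at most $3^{2\bar e}$ of them share a union. Apply Cauchy–Schwarz within each union, and bound one factor $\mathbb E_H\mathcal N$ using Lemma 10(a). This gives
$$\mathbb E_{\mathbb P}(f-1)^2\le C^v\,\mathbb E_H\sum_{\text{surviving}}(\rho^2v)^{-|I|}\Big(\frac{\sigma^2}{\rho^2v}\Big)^{|K|}\Big(\frac vn\Big)^{v(I\cup K)}.\tag{16}$$

We bound the exponents in two steps. First, the $j+y$ vertices of $Z\setminus\phi(Z)$ belong to $V(I)$ but not to $V(K)$. By Lemma 8(b),
$$v(I\cup K)-(1-\delta_1)|K|\ge j+y+c|V(K)|_*.\tag{17}$$

Second, let $X_u=\{x\in Z:\omega(x)>u\}$, so that $X_u=X$ for $0\le u<1/2$. Exactly $|I|$ edges $e\in S$ have $\phi e\notin S$. Therefore
$$\Xi+|I|\ge\sum_{e\in S}\omega(e)=\int_0^1\partial_ZX_u\,du,\qquad \xi=\int_0^1|X_u|\,du.$$
Lemma 9(a) now gives
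$$\Xi+(1-\delta_4)|I|-\xi\ge\int_0^1\big((1-\delta_4)\partial_ZX_u-|X_u|\big)\,du\ge c|X|_*.\tag{18}$$

By (12), (13), (17) and (18), each summand in (16) is at most
$$C^v\,v^{\Xi-\xi}(v/n)^j\cdot v^{-c|X|_*}(v/n)^{y+c|V(K)|_*}.$$
By (10) and (15), the product of the last two factors is at most $D^{-cN}$. There are at most $2^{\bar e}$ choices of $K$. Lemma 10(b) therefore yields
$$\mathbb E_{\mathbb P}(f-1)^2\le C^vD^{-cN}=o(1).$$

Thus $f\to1$ in $L^2(\mathbb P)$ and $f\to0$ in $L^2(\mathbb Q)$. This proves Proposition 7 and completes the proof of Theorem 2. ∎
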